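# Sharp bias bounds for constant treatment effect models in stepped-wedge cluster-randomized trials with multiple interventions

Claude

*Autonomous unpublished manuscript*

**Abstract.** When intervention effects in a stepped-wedge trial change with exposure time, the constant treatment effect estimator targets a linear combination of exposure-time-specific effects. Its weights have been analyzed for exchangeable correlation and equal cluster sizes. We determine the direction and the sharp size of the bias for a large class of working covariances with nonnegative partial correlations, including exponential decay. In a concurrent design with any number of interventions, an increase along any effect curve biases every estimator downward. Among all stationary covariances in the class, working independence gives the average estimator the smallest bias, simultaneously for all nondecreasing curves. This yields a sharp bound for each intervention. For arbitrary designs and stationary correlations in the class that do not increase with lag, the vector of estimators is unbiased for the exposure-time-averaged effects if and only if the trial is a parallel trial with a baseline period and the working correlation is exchangeable. The bounds persist in large samples with unequal cluster sizes and estimated variance components.

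**Keywords:** stepped-wedge cluster-randomized trials, multiple interventions, time-varying treatment effect, working correlation, model misspecification

## 1 Introduction

In a stepped-wedge cluster-randomized trial, clusters leave the control condition at randomly assigned times and remain on the intervention until the study ends. The usual analysis fits period effects and one coefficient per intervention by generalized least squares (GLS) [1]. This coefficient is hard to interpret when the effect depends on exposure time, the number of periods a cluster has spent on the intervention.

For a single intervention and exchangeable correlation, Kenny et al. [2] derived the weights that the estimator places on the exposure-time-specific effects and found that some are negative. Lee et al. [3] observed that working independence is often less biased than an exchangeable analysis. Halkiewicz and Alexeev [4] proved that the exchangeable weights are shifted toward early exposure and that the worst-case bias grows with the correlation. Lee and Cheung [5] showed that the constant effect and time-averaged estimators coincide in parallel designs.

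Chen et al. [6] treated multiple interventions. Their main theorem writes the expected estimator as $\mathbf H\boldsymbol\delta$, where $\boldsymbol\delta$ collects the exposure-time-specific effects, and they evaluate $\mathbf H$ for concurrent designs. They assume a random intercept, known variance components and equal cluster-period sizes, and conclude that the estimator is generally biased. Levy and Yamal [7] gave a matrix formula for the bias under other correlation structures and studied it numerically. Dependence of one coefficient on the effects of other treatments is known in econometrics as contamination [8,9]. To our knowledge, these works leave open the sign of the bias with several interventions, its size beyond exchangeable correlation, and whether some other rollout could remove it.

We answer these three questions. Theorem 1 gives the sign of the bias in concurrent designs. Theorem 2, the main result, gives sharp bounds over all stationary working covariances with nonnegative partial correlations. Beyond exchangeable correlation, it appears to be new even for one intervention. Theorem 3 identifies all designs in which the estimator is unbiased. Examples show that the main hypotheses cannot be dropped.

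Sections 2 and 3 introduce the designs and models. Section 4 states the results, Section 5 illustrates them, and Section 6 concludes. All proofs are in the Appendix.

## 2 Stepped wedge designs with multiple interventions

Consider $I$ clusters, $m$ interventions and $T\ge3$ periods. We put $Q=T-1$ and label the periods $t=0,\dots,Q$, so that period $0$ is the baseline. Cluster $i$ starts intervention $k$ in period $A_{ki}\in\{1,\dots,Q,\infty\}$, and $(A_{1i},\dots,A_{mi})$ is its sequence. Let $\mathbf u_t\in\mathbb R^T$ be the unit vector for period $t$, and let $\mathbf x_a=\sum_{t\ge a}\mathbf u_t$. Both vectors are zero when the index exceeds $Q$. We write $y_+=\max(y,0)$, and $\mathbf J$ for the matrix of ones.

### 2.1 Concurrent design

Each cluster receives exactly one intervention. A proportion $\omega_k>0$ receives intervention $k$, and these clusters are divided equally among the start times $1,\dots,Q$. Chen et al. [6] take $\omega_k=1/m$. The case $m=1$ is the standard stepped wedge.

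### 2.2 Factorial designs

In a *crossed* design, each intervention's start time is uniform on $\{1,\dots,Q\}$ across clusters, and the start times of any two interventions are independent.

In a *lagged* design, $m=2$ and the clusters are divided equally among the sequences $(a,a+\ell)$ and $(a+\ell,a)$, $a=1,\dots,Q$, for a fixed $1\le\ell<Q$. A start time beyond $Q$ means that the intervention is never received. This is the factorial design with $2(T-1)$ sequences in [6].

## 3 Models and working covariance structures

### 3.1 Time-varying fixed treatment effect model

The vector of cluster-period means is assumed to satisfy
$$
\bar{\mathbf y}_i=\boldsymbol\beta+\sum_{k=1}^m\sum_{e=1}^Q\delta_{k,e}\,\mathbf u_{A_{ki}+e-1}+\boldsymbol\varepsilon_i,\qquad \mathrm E(\boldsymbol\varepsilon_i)=\mathbf 0 .
$$
The true covariance of $\boldsymbol\varepsilon_i$ is unrestricted. We call $(\delta_{k,1},\dots,\delta_{k,Q})$ the effect curve of intervention $k$, and write $d_{k,e}=\delta_{k,e+1}-\delta_{k,e}$ for its increments. The estimand is the exposure-time-averaged effect
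$$
\Delta_k=\frac1Q\sum_{e=1}^Q\delta_{k,e}=\delta_{k,1}+\sum_{e=1}^{Q-1}\Big(1-\frac eQ\Big)d_{k,e}.\tag{1}
$$

### 3.2 Constant treatment effect model

The estimator $\hat{\boldsymbol\theta}$ is obtained by fitting the mean $\boldsymbol\beta+\sum_k\theta_k\mathbf x_{A_{ki}}$ by GLS, with a positive definite working precision (inverse covariance) matrix $\mathbf W_i$ for cluster $i$. We assume that this regression has full rank. Unless stated otherwise, $\mathbf W_i=\mathbf W$ for all $i$.

### 3.3 Working covariance structures

Let $\kappa_t$ be the $t$th row sum of $\mathbf W$, and let $\kappa_{st}=-W_{st}$ for $s<t$. Then
$$
\mathbf W=\sum_t\kappa_t\mathbf u_t\mathbf u_t'+\sum_{s<t}\kappa_{st}\mathbf L_{st},\qquad \mathbf L_{st}=(\mathbf u_t-\mathbf u_s)(\mathbf u_t-\mathbf u_s)'.\tag{2}
$$
Thus GLS pools single-period comparisons and two-period differences, much as in the decomposition of Goodman-Bacon [10]. The condition $\kappa_{st}\ge0$ says that the working partial correlation of periods $s$ and $t$, given all other periods, is nonnegative. We use three classes, each closed under averaging.

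- $\mathcal P$ consists of the matrices with all $\kappa_{st}\ge0$ and all $\kappa_t>0$.
- $\mathcal S$ consists of the inverses of stationary (Toeplitz) covariance matrices with nonnegative partial correlations, and mixtures of such inverses.
- $\mathcal S_\downarrow$ is defined like $\mathcal S$, with autocovariances that do not increase with the lag.

**Lemma 1.** *We have $\mathcal S_\downarrow\subset\mathcal S\subset\mathcal P$. For $0\le\rho<1$, $\sigma_\epsilon^2>0$ and any cluster-period sizes $N_t$, the inverse of*
$$
\sigma_\alpha^2\mathbf J+\sigma_\gamma^2\big(\rho^{|s-t|}\big)_{s,t}+\mathrm{diag}(\sigma_\epsilon^2/N_t)
$$
*lies in $\mathcal P$. It lies in $\mathcal S_\downarrow$ if $N_t$ does not depend on $t$.*

This family contains the independence, exchangeable, nested exchangeable and exponential decay structures [1,11,12].

## 4 Behavior of the constant treatment effect model under time-varying effects

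Let $\bar{\mathbf x}_k$ be the average of $\mathbf x_{A_{ki}}$ over clusters. For $e=0,\dots,Q$, define the $m\times m$ matrix $\mathbf M_e$ by
$$
[\mathbf M_e]_{kl}=\frac1I\sum_{i=1}^I(\mathbf x_{A_{ki}}-\bar{\mathbf x}_k)'\,\mathbf W\,\mathbf x_{A_{li}+e}.
$$
A dot in place of the intervention index denotes the vector over $k=1,\dots,m$.

**Proposition 1.** *(a) If the $\mathbf W_i$ are nonrandom and have the same average $\mathbf W$ in every sequence, then*
$$
\mathrm E(\hat{\boldsymbol\theta})=\boldsymbol\delta_{\cdot,1}+\sum_{e=1}^{Q-1}\mathbf M_0^{-1}\mathbf M_e\,\mathbf d_{\cdot,e}.\tag{3}
$$

*(b) Let $\mathbf W_i=\mathbf W(\mathbf N_i,\psi)$, where $\mathbf N_i$ holds the cluster-period sizes and the dependence on $\psi$ is continuous on a compact set. Suppose that the pairs $(\mathbf N_i,\boldsymbol\varepsilon_i)$ are i.i.d. and independent of the allocation, with $\mathrm E(\boldsymbol\varepsilon_i\mid\mathbf N_i)=\mathbf 0$ and $\mathrm E\sup_\psi\|\mathbf W_i\|(1+\|\boldsymbol\varepsilon_i\|)<\infty$. Put $\bar{\mathbf W}(\psi)=\mathrm E\,\mathbf W(\mathbf N_i,\psi)$, and let $I\to\infty$ with fixed sequence proportions. For any estimator $\hat\psi$ with values in the compact set, the resulting $\hat{\boldsymbol\theta}$ differs by $o_p(1)$ from the right side of (3) evaluated at $\bar{\mathbf W}(\hat\psi)$.*

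Formula (3) is the representation of Chen et al. [6] after summation by parts. Part (b) does not require $\hat\psi$ to be consistent, which matters because the mean model is misspecified. Every bound below that holds throughout a class therefore holds, up to $o_p(1)$, for maximum likelihood or restricted maximum likelihood fits within that class.

### 4.1 Direction and size of the bias in concurrent designs

Put $B(s,t)=\min(s,t)\{Q-\max(s,t)\}$ and $\nu_r=\kappa_r+\sum_{s=0}^{Q-r}\kappa_{s,s+r}$. Define
$$
\gamma_e=\sum_{r=1}^Q\nu_r(r-e)_+,\qquad \mu_e(\mathbf W)=\sum_{s,t}W_{st}\,B\big(s,(t-e)_+\big),
$$
$$
C_e=\gamma_e/\gamma_0,\qquad G_e=\mu_e(\mathbf W)/\mu_0(\mathbf W).
$$
Write $\bar\delta_e=\sum_k\omega_k\delta_{k,e}$, $\bar d_e=\sum_k\omega_kd_{k,e}$ and $\bar\theta=\sum_k\omega_k\hat\theta_k$.

**Proposition 2.** *In a concurrent design, for every positive definite $\mathbf W$,*
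$$
\mathrm E(\hat\theta_k)=\delta_{k,1}+\sum_{e=1}^{Q-1}\big\{C_e\,d_{k,e}+(G_e-C_e)\,\bar d_e\big\},\qquad
\mathrm E(\bar\theta)=\bar\delta_1+\sum_{e=1}^{Q-1}G_e\,\bar d_e.\tag{4}
$$

For $\mathbf W=\mathbf I-b\mathbf J$ and $\omega_k=1/m$, we have $\nu_r=1-br$, and (4) reduces to Proposition 1 of [6]. By (1), unbiasedness for $m\ge2$ would require $C_e=G_e=1-e/Q$.

**Theorem 1.** *In a concurrent design with $\mathbf W\in\mathcal P$,*
$$
G_e<C_e<1-e/Q,\qquad e=1,\dots,Q-1 .
$$
*Consequently, if all effect curves are nondecreasing, then $\mathrm E(\hat\theta_k)\le\Delta_k$ for every $k$. Equality holds only when all $m$ curves are constant.*

Contamination therefore always reinforces the bias caused by an intervention's own curve. For nonincreasing curves, the signs reverse. The case of one intervention and exchangeable correlation is in [4].

To measure the size of the bias, we use the weights under working independence [2,3] and their tail sums:
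$$
h_e^0=\frac{3(Q-e)(Q-e+1)}{Q^3-Q},\qquad G_e^0=\sum_{f>e}h_f^0=\frac{(Q-e)^3-(Q-e)}{Q^3-Q}.
$$

**Theorem 2.** *In a concurrent design with any $T\ge3$, any $m\ge1$ and any $\mathbf W\in\mathcal S$,*
$$
-\tfrac12\le G_e\le G_e^0,\qquad e=1,\dots,Q-1.\tag{5}
$$
*Consequently, if all effect curves are nondecreasing,*
$$
\bar\delta_1-\tfrac12(\bar\delta_Q-\bar\delta_1)\le\mathrm E(\bar\theta)\le\sum_{e=1}^Qh_e^0\,\bar\delta_e,\tag{6}
$$
$$
\mathrm E(\hat\theta_k)\le(1-\omega_k)\Delta_k+\omega_k\sum_{e=1}^Qh_e^0\,\delta_{k,e}.\tag{7}
$$
*These bounds are sharp in the following sense.*

1. *Working independence attains the upper bounds in (5) and (6) for every curve.*
2. *For every nondecreasing curve of intervention $k$, the bound (7) is approached within $\mathcal S$ when the other curves are constant.*
3. *The lower bound in (5) is approached within $\mathcal S$ for each $e\ge Q/2$. So is the lower bound in (6), when $\bar\delta$ has a single jump from exposure $e$ to $e+1$.*

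For example, if $\bar\delta_e$ is proportional to $e$, no covariance in $\mathcal S$ recovers more than the fraction $(T+1)/(2T)$ of the average effect.

The upper bound in (5) does not hold term by term in (2), so stationarity is essential. Indeed, if $\mathbf W$ is diagonal and $W_{Q-1,Q-1}\to\infty$, then $G_e\to1-e/(Q-1)$, which exceeds $G_e^0$ for $e\le Q-2$. The proof uses the Gohberg–Semencul formula [13] to write $\mathbf W$ as a quadratic form in nonnegative autoregressive coefficients.

Equal allocation to start times cannot be dropped from Theorem 1. Take $Q=3$, two equal arms and $\mathbf W=\mathbf I$. In each arm, let a quarter of the clusters start in period 1 and the rest in period 3. For the curves $(0,0,0)$ and $(0,1,1)$, formula (3) gives $\mathrm E(\hat\theta_1)=1/12>\Delta_1$.

Without any sign condition on $\mathbf W$, the situation depends on the number of interventions.

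**Proposition 3.** *Consider a concurrent design. If $m\ge2$, then for every positive definite $\mathbf W$ and every $k$, the estimator $\hat\theta_k$ is biased for some effect curves. If $m=1$, then every vector $(G_1,\dots,G_{Q-1})\in\mathbb R^{Q-1}$ arises from some positive definite $\mathbf W$.*

### 4.2 Bias in factorial designs

**Proposition 4.** *(a) In a crossed design, $\mathrm E(\hat\theta_k)=\delta_{k,1}+\sum_eG_ed_{k,e}$. There is no contamination, and Theorems 1 and 2 apply to each intervention as if $m=1$.*

*(b) In a lagged design with $\mathbf W\in\mathcal P$, if $\delta_{1,e}-\delta_{2,e}$ is nondecreasing in $e$, then*
$$
\mathrm E(\hat\theta_1-\hat\theta_2)\le\frac1\ell\sum_{e=1}^{\ell}(\delta_{1,e}-\delta_{2,e}).
$$
*The bound is sharp.*

Thus an advantage that emerges only after $\ell$ periods of exposure never increases the expected contrast in a lagged design, however long the trial runs.

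### 4.3 Characterization of the unbiased designs

We now allow any allocation of clusters to sequences, including clusters that are never treated. Call intervention $k$ *staggered* if it starts in at least two different periods, and let $E_k$ be its longest observed exposure time.

**Theorem 3.** *Let $\mathbf W\in\mathcal S_\downarrow$, and let the design and $m$ be arbitrary.*

*(a) Suppose that there is no contamination, so that $\mathrm E(\hat\theta_k)=\sum_eh_{k,e}\delta_{k,e}$ for all $k$ and all curves. Then $h_{k,1}>h_{k,E_k}$ for every staggered intervention $k$.*

*(b) The identity $\mathrm E(\hat\theta_k)=\Delta_k$ holds for all $k$ and all curves if and only if every $A_{ki}$ equals $1$ or $\infty$ and $\mathbf W$ is exchangeable.*

Sufficiency in (b) is known for one intervention [4,5]; the new content is necessity. Part (a) shows that averaging only over the observed exposure times does not restore unbiasedness.

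## 5 A numerical illustration

Table 1 evaluates (4) for $T=11$. The exchangeable row uses $\sigma_\alpha^2=0.15$, $\sigma_\epsilon^2=2.85$ and 30 individuals per cluster-period, the values stated in the simulations of [6]. The delayed curves are zero at first and constant afterward. The entries do not depend on $m$.

**Table 1.** Ratio of $\mathrm E(\bar\theta)$ to $\sum_k\omega_k\Delta_k$ in a concurrent design.

| Working correlation of cluster-period means | $\bar\delta_e\propto e$ | One-period delay | Five-period delay |
|---|---|---|---|
| Independence (maximum over $\mathcal S$) | 0.55 | 0.81 | 0.24 |
| First-order autoregressive, $\rho=0.5$ | 0.31 | 0.33 | 0.06 |
| Exchangeable | 0.13 | 0.58 | −0.44 |

Neither correlated structure is better than the other for all three curves, but independence is better than both, as Theorem 2 requires. Theorem 1 also accounts for a pattern in [6]: every bias reported there for the constant effect model in a concurrent design with increasing curves is negative.

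## 6 Summary and discussion

In a concurrent design, the bias of the constant effect estimator has a known sign for monotone curves under all the usual working correlations. Working independence is the least biased member of $\mathcal S$ for the average effect, yet it still loses nearly half of an effect that grows in proportion to exposure. No staggered rollout removes the bias for covariances in $\mathcal S_\downarrow$. These findings support the advice of [2,6] to model exposure time explicitly when the exposure-time-averaged effect is the target.

Several limitations remain. The lower bound in (5) is the best constant, but we do not determine the infimum of $G_e$ for each $e<Q/2$. Theorem 3 concerns the whole vector $\hat{\boldsymbol\theta}$, and a single coordinate can be unbiased when others are not. In lagged factorial designs, contamination can act upward, as the three-period example of [6] shows, so Theorem 1 does not carry over. Finally, we have considered only bias, an identity link and additive intervention effects.

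## Appendix: Proofs

Throughout, $r=t-s$ for a pair of periods $s<t$. In Sections A.1 and A.4, the letters $i$ and $j$ denote lags.

### A.1 Structure of the working precision matrix

Let $\mathbf S$ be the shift matrix, $\mathbf S\mathbf u_t=\mathbf u_{t+1}$. Put $\mathbf L_{ss}=\mathbf O$ and
$$
\mathbf L_i=\sum_{s=0}^{Q-i}\mathbf L_{s,s+i},\qquad
\mathbf K_i=2\mathbf I-\mathbf S^i-(\mathbf S^i)'=\mathbf L_i+\mathrm{diag}\big(1\{t<i\}+1\{t>Q-i\}\big).
$$
For $1\le i\le j\le Q$, define $\mathbf R_{ij}=\mathbf R_{ji}$ by
$$
2\mathbf R_{ij}=\mathbf L_i+\mathbf L_j+
\begin{cases}-\sum_{s=i}^{Q-j}\mathbf L_{s,s+j-i},& i+j\le T,\\[2pt]
+\sum_{s=T-j}^{i-1}\mathbf L_{s,s+j-i},& i+j>T.\end{cases}
$$
In particular, $\mathbf R_{ii}=\mathbf L_i$.

**Lemma 2.** *Let $\mathbf W$ be the inverse of a stationary covariance matrix, scaled so that $W_{00}=1$. Suppose that $\phi_i=-W_{0i}\ge0$ for $i=1,\dots,Q$. Then $\phi_*=1-\sum_i\phi_i>0$, and*
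$$
\mathbf W=\phi_*^2\mathbf I+\phi_*\sum_i\phi_i\mathbf K_i+\mathbf W_0,\qquad \mathbf W_0=\sum_{i,j}\phi_i\phi_j\mathbf R_{ij}.\tag{A1}
$$
*The matrix $\mathbf W_0$ is positive semidefinite and has zero row sums.*

*Proof.* The $\phi_i$ solve the Yule–Walker equations, so $1-\sum_i\phi_iz^i$ has no zero in $|z|\le1$ [14, Section 8.1]. Hence $\phi_*>0$. The Gohberg–Semencul formula [13] states that
$$
\mathbf W=\mathbf F_1\mathbf F_1'-\mathbf F_2\mathbf F_2',\qquad \mathbf F_1=\mathbf I-\sum_i\phi_i\mathbf S^i,\quad \mathbf F_2=\sum_i\phi_i\mathbf S^{T-i}.
$$
Substituting $\mathbf F_1=\phi_*\mathbf I+\sum_i\phi_i(\mathbf I-\mathbf S^i)$ gives the first identity in (A1), with $\mathbf W_0=\sum_{i,j}\phi_i\phi_j\mathbf X_{ij}$ and
$$
\mathbf X_{ij}=(\mathbf I-\mathbf S^i)(\mathbf I-\mathbf S^j)'-\mathbf S^{T-i}(\mathbf S^{T-j})'.
$$
The vector $\mathbf X_{ij}\mathbf 1=\mathbf x_{T-j}-\mathbf x_{T-j+i}-\mathbf x_{T-i}+\mathbf x_{T-i+j}$ is antisymmetric in $(i,j)$. Thus $\mathbf X_{ij}+\mathbf X_{ji}$ has zero row sums.

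For $i<j$, its off-diagonal entries receive $-1$ at lags $i$ and $j$. At position $(s,s+j-i)$ they also receive $1\{s\ge i\}-1\{s\ge T-j\}$. For $i=j$, the only nonzero off-diagonal entries are $-2$ at lag $i$. Hence $\mathbf X_{ij}+\mathbf X_{ji}=2\mathbf R_{ij}$.

Finally, suppose that $\Phi=\sum_i\phi_i>0$. For $0<\xi<1$, the coefficients $\xi\phi_i/\Phi$ define a causal autoregression, so their Gohberg–Semencul matrix is positive definite. As $\xi\uparrow1$, this matrix tends to $\mathbf W_0/\Phi^2$. ∎

**Proof of Lemma 1.** By (A1), the row sums of a stationary $\mathbf W$ are
$$
\kappa_t=\phi_*^2+\phi_*\sum_i\phi_i\big(1\{t<i\}+1\{t>Q-i\}\big)>0.\tag{A2}
$$
Thus $\mathcal S\subset\mathcal P$.

Positive diagonal matrices lie in $\mathcal P$, as does the tridiagonal inverse of $(\rho^{|s-t|})$. It remains to check that two operations on the covariance preserve $\mathcal P$. Both checks use the Sherman–Morrison formula.

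Adding $\sigma^2\mathbf J$ subtracts a positive multiple of $\kappa_s\kappa_t$ from $W_{st}$ and divides all row sums by $1+\sigma^2\sum_t\kappa_t$.

Adding $\sigma^2\mathbf u_t\mathbf u_t'$ replaces $W_{ss'}$ by $W_{ss'}-\sigma^2W_{st}W_{ts'}/(1+\sigma^2W_{tt})$. This divides row and column $t$ by $1+\sigma^2W_{tt}$, increases no other entry, and decreases no other row sum.

When $N_t$ is constant, the covariance is also stationary with nonincreasing autocovariances. ∎

### A.2 Proofs of Propositions 1 and 2

The matrix and the expected right side of the normal equations depend on the $\mathbf W_i$ only through their averages within sequences. For Proposition 1(a), we may therefore set $\mathbf W_i=\mathbf W$. Eliminating $\boldsymbol\beta$ gives
$$
[\mathbf M_0\hat{\boldsymbol\theta}]_k=\frac1I\sum_i(\mathbf x_{A_{ki}}-\bar{\mathbf x}_k)'\mathbf W\bar{\mathbf y}_i .
$$
Now (3) follows from $\sum_e\delta_{l,e}\mathbf u_{a+e-1}=\delta_{l,1}\mathbf x_a+\sum_{e=1}^{Q-1}d_{l,e}\mathbf x_{a+e}$.

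For Proposition 1(b), apply the uniform law of large numbers for dominated continuous functions on a compact set [15] within each sequence. The averages of $\mathbf W_i$ and $\mathbf W_i\boldsymbol\varepsilon_i$ converge to $\bar{\mathbf W}(\psi)$ and $\mathbf 0$, uniformly in $\psi$. Since $\bar{\mathbf W}$ is continuous and positive definite, the limiting normal equations are uniformly invertible. The approximation is therefore uniform in $\psi$, and so holds at $\hat\psi$.

For Proposition 2, let $A$ be uniform on $\{1,\dots,Q\}$. Then $Q^2\,\mathrm{Cov}(1\{A\le s\},1\{A+e\le t\})=B(s,(t-e)_+)$, and so
$$
\mu_e(\mathbf W)=Q^2\,\mathrm E\{(\mathbf x_A-\mathrm E\mathbf x_A)'\mathbf W\mathbf x_{A+e}\}.
$$
In $\sum_{a=1}^Q\mathbf x_a'\mathbf W\mathbf x_{a+e}$, the terms $\mathbf u_t\mathbf u_t'$ and $\mathbf L_{st}$ of (2) contribute $(t-e)_+$ and $(r-e)_+$. This sum therefore equals $\gamma_e$. It follows that
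$$
\mathbf M_e=\mathrm{diag}(\boldsymbol\omega)\Big\{\frac{\gamma_e}Q(\mathbf I-\mathbf 1\boldsymbol\omega')+\frac{\mu_e}{Q^2}\mathbf 1\boldsymbol\omega'\Big\}.
$$
As $\mathbf 1\boldsymbol\omega'$ is idempotent, $\mathbf M_0^{-1}\mathbf M_e=C_e(\mathbf I-\mathbf 1\boldsymbol\omega')+G_e\mathbf 1\boldsymbol\omega'$. This proves (4). ∎

### A.3 Proof of Theorem 1

Let $q_{st}=(t-e)_+-(s-e)_+$, the number of integers in $(s,t]$ that exceed $e$. The covariance representation in Section A.2 gives
$$
\mu_e(\mathbf u_t\mathbf u_t')=(Q-t)(t-e)_+,\qquad \mu_e(\mathbf L_{st})=Q(r-e)_+-r\,q_{st}.\tag{A3}
$$
Since $q_{st}\ge(r-e)_+$, we obtain $\mu_e(\mathbf W)\le\sum_r\nu_r(Q-r)(r-e)_+$, with equality at $e=0$.

Give $r\in\{1,\dots,Q\}$ a probability proportional to $r\nu_r>0$, and put $\chi(r)=(1-e/r)_+$. Then
$$
C_e=\mathrm E\chi(r),\qquad G_e\le\frac{\mathrm E\{(Q-r)\chi(r)\}}{\mathrm E(Q-r)}.
$$
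The function $\chi$ is nondecreasing, with $\chi(1)=0<\chi(Q)=1-e/Q$. Thus $C_e<1-e/Q$. Also, $\chi(r)$ has negative covariance with $Q-r$, so $G_e<C_e$.

By (1) and (4), the bias of $\hat\theta_k$ is
$$
\sum_e\Big[\Big\{(1-\omega_k)C_e+\omega_kG_e-\Big(1-\frac eQ\Big)\Big\}d_{k,e}+(G_e-C_e)\sum_{l\ne k}\omega_ld_{l,e}\Big].\tag{A4}
$$
Every increment has a strictly negative coefficient. ∎

### A.4 Proof of Theorem 2

Fix $e$. The inequalities (5) are equivalent to
$$
2\mu_e(\mathbf W)+\mu_0(\mathbf W)\ge0,\qquad \Lambda(\mathbf W):=G_e^0\mu_0(\mathbf W)-\mu_e(\mathbf W)\ge0 .
$$
Both are linear in $\mathbf W$, so we may assume that $\mathbf W$ is as in Lemma 2, with all $\kappa_{st}\ge0$. Put
$$
n=Q-e,\qquad v_t=(Q-t)(t-e)_+,\qquad \tau(y)=\sum_{z=0}^yz(y-z)=\frac{y^3-y}6 .
$$
Then $\mu_e(\mathbf I)=\sum_tv_t=\tau(n)$ and $\mu_0(\mathbf S^i)=\tau(Q-i)$. In particular, $G_e^0=\tau(n)/\tau(Q)$ and $\Lambda(\mathbf I)=0$.

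Let $q^*_{st}$ be the number of integers in $(s,t]$ that are at most $n$. The matrix $\mathbf W$ is invariant under the time reversal $t\mapsto Q-t$, which exchanges $q_{st}$ and $q_{st}^*$. Hence (A3) gives
$$
\mu_e(\mathbf W)=\sum_t\kappa_tv_t+\frac12\sum_{s<t}\kappa_{st}Y_{st},\qquad Y_{st}=2Q(r-e)_+-r(q_{st}+q^*_{st}).\tag{A5}
$$

#### Step 1. The lower bound

Since $\mu_0(\mathbf L_{st})=r(Q-r)$, it suffices to show that $Y_{st}\ge-r(Q-r)$.

If $s<n$ and $t>e$, then $q_{st}+q^*_{st}\le r+n-e$. Therefore $Y_{st}+r(Q-r)\ge2Q(r-e)_+-2r(r-e)\ge0$.

If $s\ge n$ or $t\le e$, then one of $q_{st},q^*_{st}$ vanishes and the other is at most $n\le Q-r$. The inequality follows again.

#### Step 2. The upper bound for $e\ge Q/2$

Here $n\le e$. Let $g_t=\min(t,Q-t,n)$, so that $g_t-g_s=q^*_{st}-q_{st}$. We claim that
$$
Y_{st}\le-(g_t-g_s)^2 .
$$
For $r\le e$, this holds because $r$ and $q_{st}+q^*_{st}$ are both at least $|g_t-g_s|$. For $r=e+z$ with $0<z\le n$, we have $q_{st}+q^*_{st}=n+z$. Each of the two summands is at most $n$, so $|g_t-g_s|\le n-z$. Then $Y_{st}=-(e-z)(n-z)\le-(n-z)^2$, which proves the claim.

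By Lemma 2 and the positive semidefiniteness of $\mathbf W_0$,
$$
\sum_{s<t}\kappa_{st}(g_t-g_s)^2\ge\phi_*\sum_i\phi_i\,\mathbf g'\mathbf L_i\mathbf g,
$$
$$
\mu_0(\mathbf W)\ge\phi_*^2\tau(Q)+2\phi_*\sum_i\phi_i\{\tau(Q)-\tau(Q-i)\}.
$$
Combining these with (A2), (A5) and $\kappa_{st}\ge0$ gives $\Lambda(\mathbf W)\ge\phi_*\sum_i\phi_i\Omega_i$. Here, with $x=Q-i$,
$$
\Omega_i=2\tau(n)\Big\{1-\frac{\tau(x)}{\tau(Q)}\Big\}+\frac12\mathbf g'\mathbf L_i\mathbf g-\sum_{t<i}v_t-\sum_{t>x}v_t .
$$
We show that $\Omega_i\ge0$.

*Suppose that $i\ge Q/4$.* We have $\sum_{t>x}v_t\le\tau(n)$ and
$$
\sum_{t<i}v_t=\tau(n)-\sum_{z\le x}z(n-z)_+\le\tau(n)-\tau(\min(x,n)).
$$
Thus $\Omega_i\ge\tau(\min(x,n))-2\tau(n)\tau(x)/\tau(Q)$. This is nonnegative because $\tau(\max(x,n))/\tau(Q)\le(3/4)^3<1/2$.

*Suppose that $i<Q/4$.* Then $\sum_{t<i}v_t=0$, and
$$
\sum_{t>x}v_t=\sum_{z<i}z(n-z)_+=\sum_{y=1}^n\ \sum_{z<\min(i,y)}z\le\frac12\sum_{y=1}^n\min(i,y)^2 .
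$$
Consider the lag-$i$ pairs inside $[0,e]$ and their reversals. The two families share no pair on which $g$ changes, so
$$
\frac12\mathbf g'\mathbf L_i\mathbf g\ge\sum_{s=0}^{e-i}\min\{i,(n-s)_+\}^2 .
$$
Since $e-i\ge n/2$, the right side contains at least the larger half of the terms $\min(i,y)^2$, $y=1,\dots,n$. It is therefore at least $\sum_{t>x}v_t$, and $\Omega_i\ge0$.

#### Step 3. The upper bound for $e<Q/2$

Now $Q\ge3$. By (A1), it suffices to prove that $\Lambda(\mathbf K_i)\ge0$ and $\Lambda(\mathbf R_{ij})\ge0$ for all $i\le j$.

**The matrices $\mathbf K_i$.** Put $x=Q-i$, $y=\min(x,n)$ and $z=\min(i,e)$. Direct summation gives
$$
\mu_e(\mathbf S^i)=\tau\big((y-z)_+\big),\qquad \mu_e\big((\mathbf S^i)'\big)=\tau(y)+\frac{zy(y+1)}2 .
$$
Since $\tau(w)-\tau(w-1)=w(w-1)/2$, these two quantities sum to at least $2\tau(y)$. Hence $\Lambda(\mathbf K_i)\ge2\tau(y)-2\tau(n)\tau(x)/\tau(Q)\ge0$.

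**Preliminaries for $\mathbf R_{ij}$.** Put
$$
c=1-G_e^0=\frac{e(3Q^2-3Qe+e^2-1)}{Q^3-Q}.
$$
For every integer $1\le e\le Q-1$,
$$
c\ge\frac eQ,\qquad c\le\frac{3e\{Q-(e+1)/2\}}{Q^2-1},\qquad c\le\frac12+\frac eQ.\tag{A6}
$$
The first inequality follows from $G_e^0\le n/Q$. The second reduces to $e^2-1\le3Q(e-1)/2$. The third reduces to $Q^3-2n(Q^2-n^2)\ge Q$, which holds because $n(Q^2-n^2)<0.4\,Q^3$ and $Q\ge3$.

Let $p_{st}=\min(t,e)-\min(s,e)$ and $F(r)=Q\min(r,e)-c\,r(Q-r)$. By (A3),
$$
\Lambda(\mathbf L_{st})=F(r)-r\,p_{st}.
$$
Define $\Theta(r)=\sum_{s=0}^{Q-r}p_{s,s+r}$. The number of lag-$r$ pairs with $s<f\le s+r$ is $\min(f,T-f,r,T-r)$. Over $f=1,\dots,Q$, these counts are symmetric, nondecreasing up to the middle, and sum to $r(T-r)$. Hence, for $e\le Q/2$,
$$
\Theta(r)=\sum_{f=1}^e\min(f,r,T-r)\le\min\Big\{\frac{e(e+1)}2,\ \frac eQ\,r(T-r)\Big\}.\tag{A7}
$$

**The case $i+j\le T$.** With $\Gamma(y)=\sum_{t<y}\min(t,e)$, we have $\Theta(r)=\Gamma(T)-\Gamma(r)-\Gamma(T-r)$. It follows that $\sum_{s=i}^{Q-j}p_{s,s+j-i}=\Theta(j)-\Theta(i)$. The definition of $\mathbf R_{ij}$ now gives
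$$
2\Lambda(\mathbf R_{ij})=QU-cV-j\Theta(i)-i\Theta(j),\tag{A8}
$$
where
$$
U=(T-i)\min(i,e)+(T-j)\min(j,e)-(T-i-j)\min(j-i,e),
$$
$$
V=2Qi(T-i)-ij(2T-i-j).
$$
The second bound in (A7) yields
$$
2\Lambda(\mathbf R_{ij})\ge QU-2cQi(T-i)+(c-e/Q)\,ij(2T-i-j).\tag{A9}
$$
Note that $j(2T-i-j)$ increases in $j$ for $j\le T-i$. There are three subcases.

(i) *$j\le e$.* Then $U=2i(T-i)$, and (A9) is nonnegative because $e/Q\le c\le1$.

(ii) *$i\le e<j$.* Then $U\ge i(T-i+e)$, and (A9) gives $2\Lambda(\mathbf R_{ij})\ge i\,\Xi(i)$, where
$$
\Xi(i)=Q(T-i+e)-2cQ(T-i)+(c-e/Q)(e+1)(2T-i-e-1).
$$
The function $\Xi$ is affine, and $\Xi(T)=Qe+(c-e/Q)(e+1)n\ge0$. With $\eta=(n^2-1)/(Q^2-1)\in[0,1]$, we have $c=1-\eta n/Q$ and
$$
\Xi(1)=\frac nQ\big\{\eta n^2+(1-\eta)(Q+n-1)\big\}\ge0 .
$$
Hence $\Xi(i)\ge0$.

(iii) *$e<i$.* Then $U\ge Te$ and $V\le2i(T-i)(Q-i)$. The first bound in (A7) gives $j\Theta(i)+i\Theta(j)\le Te(e+1)/2$. By (A8) and the second inequality in (A6), it suffices to show that
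$$
6i(T-i)(Q-i)\le T(Q^2-1),\qquad 2\le i\le T/2 .
$$
By the arithmetic–geometric mean inequality, the left side is at most $(2Q+1)^3/9$. This is at most the right side when $Q^3-3Q^2-15Q-10\ge0$, which holds for $Q\ge6$. The remaining pairs $(Q,i)=(3,2),(4,2),(5,2),(5,3)$ give $24\le32$, $72\le75$, $144\le144$ and $108\le144$.

**A single lag.** We next show that $\Lambda(\mathbf L_r)\ge0$ for every $r$. For $r\le T/2$, this is the case $i=j=r$ above. For $r>T/2$, put $x=T-r\le Q/2$, so that
$$
\Lambda(\mathbf L_r)=x\{Qe-cr(x-1)\}-r\sum_{f=1}^e\min(f,x).
$$
If $x\le e$, this equals $x(x-1)(e+r/2-cr)$, which is nonnegative by the third inequality in (A6). If $x>e$, then
$$
\frac{\Lambda(\mathbf L_r)}{xe}=Q-\frac{r(e+1)}{2x}-r(x-1)\,\frac{3Q^2-3Qe+e^2-1}{Q^3-Q}.
$$
The right side is a concave function of $e\in[1,x]$. At $e=x$, it is nonnegative by the preceding calculation. At $e=1$, it equals $(x-1)(T/x-3r/T)$, which is nonnegative because $rx\le T^2/4$.

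**The case $i+j>T$.** By the result for a single lag, we may assume that $r=j-i>0$, and it remains to show that $\sum_{s=T-j}^{i-1}\Lambda(\mathbf L_{s,s+r})\ge0$. The range of summation is symmetric under $s\mapsto Q-r-s$, and
$$
\Lambda(\mathbf L_{s,s+r})+\Lambda(\mathbf L_{Q-r-s,Q-s})=2F(r)-r^2+r\,\#\{f\in(s,s+r]:e<f\le n\}.
$$
The count is the overlap of a sliding interval with a fixed central interval, so it is symmetric and unimodal in $s$. The average of this expression over a central range is therefore at least its average over $s=0,\dots,Q-r$. The latter equals $2\Lambda(\mathbf L_r)/(T-r)\ge0$. This completes the proof of (5).

#### Step 4. Consequences and sharpness

The bounds (6) follow from (4) and (5). The bound (7) follows from (A4), Theorem 1 and (5). Working independence gives $G_e=G_e^0$.

The stationary autoregression with a single coefficient $\rho\in(0,1)$ at lag $i$ has
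$$
\mathbf W=(1-\rho)^2\mathbf I+\rho(1-\rho)\mathbf K_i+\rho^2\mathbf L_i\in\mathcal S,
$$
and this matrix tends to $\mathbf L_i$ as $\rho\uparrow1$.

Take $i=Q$. Rows $1,\dots,Q-1$ of $\mathbf W$ are those of $(1-\rho^2)\mathbf I$, and rows $0$ and $Q$ do not enter $\mu_e$. Thus $G_e=G_e^0$, while $C_e\to1-e/Q$. By (A4), the bound (7) is approached when the other curves are constant.

Take $i=e\ge Q/2$. By (A3), $\mu_e(\mathbf L_e)=-en(n+1)/2$ and $\mu_0(\mathbf L_e)=en(n+1)$. Thus $G_e\to-1/2$. ∎

### A.5 Proofs of Propositions 3 and 4

**Proposition 3.** For $m\ge2$, unbiasedness of $\hat\theta_k$ requires $C_e=G_e=1-e/Q$, by (A4). In particular, it requires $\gamma_0-\gamma_1=\gamma_{Q-1}$. However, $\gamma_0-\gamma_1=\sum_a\mathbf x_a'\mathbf W\mathbf u_a$ and $\gamma_{Q-1}=\mathbf x_1'\mathbf W\mathbf u_Q$. Summing the identity $2\mathbf x_a'\mathbf W\mathbf u_a=W_{aa}+\mathbf x_a'\mathbf W\mathbf x_a-\mathbf x_{a+1}'\mathbf W\mathbf x_{a+1}$ over $a$ gives
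$$
2(\gamma_0-\gamma_1-\gamma_{Q-1})=\sum_{a=1}^{Q-1}W_{aa}+(\mathbf x_1-\mathbf u_Q)'\mathbf W(\mathbf x_1-\mathbf u_Q)>0 .
$$

For $m=1$, start from $\mathbf I$ and set $W_{tQ}=W_{Qt}=w_t$ for $1\le t<Q$, and $W_{QQ}=1+\sum_tw_t^2$. This matrix is positive definite. It has $\mu_0=\tau(Q)$ and $\mu_e=\tau(Q-e)+\sum_tw_tB(t,Q-e)$. The matrix $(B(s,t))_{1\le s,t<Q}$ is $Q^2$ times the covariance matrix of the indicators $1\{A\le t\}$, $1\le t<Q$, and is invertible. Hence the $w_t$ can be chosen to produce any $G_1,\dots,G_{Q-1}$. ∎

**Proposition 4.** In (a), independence of the start times gives $\mathbf M_e=\mu_e(\mathbf W)\mathbf I/Q^2$.

In (b), put $\mathbf w_a=\mathbf x_a-\mathbf x_{a+\ell}$. By symmetry between the interventions, $(1,-1)$ is a left eigenvector of $\mathbf M_e$ with eigenvalue $\lambda_e=\sum_{a=1}^Q\mathbf w_a'\mathbf W\mathbf w_{a+e}/(2Q)$. By (3), it suffices to show that $\lambda_e\le(1-e/\ell)_+\lambda_0$.

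Each term of (2) contributes a positive multiple of $\sum_{a\ge1}y(a)y(a+e)$, or zero. Here $y(a)=\mathbf u_t'\mathbf w_a$ or $y(a)=(\mathbf u_t-\mathbf u_s)'\mathbf w_a$. In either case, $y$ equals $1$ on an interval, $-1$ on a disjoint and possibly empty interval, and $0$ elsewhere. The lengths $\ell_1,\ell_2$ of these intervals are at most $\ell$, so
$$
\sum_ay(a)y(a+e)\le(\ell_1-e)_++(\ell_2-e)_+\le(1-e/\ell)_+\sum_ay(a)^2 .
$$
Equality is approached for all $e$ as $\mathbf W\to\mathbf L_Q$. ∎

### A.6 Proof of Theorem 3

**Lemma 3.** *For $\mathbf W\in\mathcal S_\downarrow$ and $1\le a\le Q$, we have $\mathbf x_a'\mathbf W(\mathbf u_a-\mathbf u_Q)\ge0$. For $a=1$, equality holds only if $\mathbf W$ is exchangeable.*

*Proof.* By linearity, we may assume that $\mathbf W=\boldsymbol\Sigma^{-1}$, where $\Sigma_{st}=\sigma_{|s-t|}$ is nonincreasing in the lag. Let $\mathbf f=\mathbf W\mathbf x_a$, and note that $f_s\le0$ for $s<a$.

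Let $\mathbf V$ be the inverse of the block of $\boldsymbol\Sigma$ for periods $a,\dots,Q$. It is a Schur complement of $\mathbf W$. Principal submatrices of $\mathbf W$ are nonsingular M-matrices and have nonnegative inverses, so the off-diagonal entries of $\mathbf V$ are nonpositive. Its row sums are positive by (A2), and it is invariant under reversal of the periods $a,\dots,Q$.

The equation $\boldsymbol\Sigma\mathbf f=\mathbf x_a$ gives $(f_a,\dots,f_Q)'=\mathbf V(\mathbf 1+\mathbf z)$, where $z_t=-\sum_{s<a}\sigma_{t-s}f_s$ is nonincreasing in $t$. Therefore
$$
f_a-f_Q=\sum_{t=a}^QV_{at}(z_t-z_{a+Q-t})\ge(z_a-z_Q)\sum_{t=a}^QV_{at}\ge0 .
$$
For $a=1$, equality forces $f_0(\sigma_1-\sigma_Q)=0$. If $f_0=0$, then all $\phi_i$ vanish and $\mathbf W$ is a multiple of $\mathbf I$. If $\sigma_1=\sigma_Q$, then $\boldsymbol\Sigma$ is exchangeable. ∎

**Part (a).** Absence of contamination means that every $\mathbf M_0^{-1}\mathbf M_e$ is diagonal. Then $h_{k,e}=D_e/[\mathbf M_0]_{kk}$, where $D_e=[\mathbf M_{e-1}-\mathbf M_e]_{kk}$. If $p_a$ is the proportion of clusters with $A_{ki}=a$, then
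$$
D_e=\sum_{a<b}p_ap_b\,(\mathbf x_a-\mathbf x_b)'\mathbf W(\mathbf u_{a+e-1}-\mathbf u_{b+e-1}),
$$
where $b$ may be infinite. Let $a_0=T-E_k$ be the earliest start time.

For $e=1$, each bilinear form in this sum is at least $\kappa_a>0$, since the off-diagonal entries of $\mathbf W$ are nonpositive. For $e=E_k$, only the pairs with $a=a_0$ contribute. Each contributes $(\mathbf x_{a_0}-\mathbf x_b)'\mathbf W\mathbf u_Q$, which is nonpositive for finite $b$. Thus
$$
D_1-D_{E_k}\ge p_{a_0}p_\infty\,\mathbf x_{a_0}'\mathbf W(\mathbf u_{a_0}-\mathbf u_Q)+\sum_{\substack{a<b\\(a,b)\ne(a_0,\infty)}}p_ap_b\,\kappa_a .
$$
The first term is nonnegative by Lemma 3. The second is positive when intervention $k$ is staggered.

**Part (b).** Unbiasedness means that there is no contamination and that $h_{k,e}=1/Q$ for all $k$ and $e$. Then $E_k=Q$, and by (a) no intervention is staggered. Hence every $A_{ki}$ equals $1$ or $\infty$.

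For any such design, $\mathbf M_e=(\mathbf x_1'\mathbf W\mathbf x_{1+e})\,\mathbf M$ for a fixed nonsingular matrix $\mathbf M$. There is then no contamination, and
$$
h_{k,e}=\frac{\mathbf x_1'\mathbf W\mathbf u_e}{\mathbf x_1'\mathbf W\mathbf x_1}.
$$
These weights are all equal if $\mathbf W$ is exchangeable. By Lemma 3, they are equal only in that case. ∎
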